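\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{dei}{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\Po}{\mathcal{P}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\Pa}{\mathcal{P}^{\textup{!`}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Aut}{Aut}

\title{A short proof of the Koszul criterion for properads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A connected dg properad is Koszul if and only if its Koszul complex is
acyclic, if and only if it is resolved by the cobar construction of its
Koszul dual. We give a short proof of this theorem of B.~Vallette. It uses
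no spectral sequence and no contracting homotopy, and it works weight by
weight.
\end{abstract}

\maketitle

\section*{Introduction}

Koszul duality began with the work of S.~Priddy on associative algebras
\cite{Pr}. V.~Ginzburg and M.~Kapranov carried it over to operads \cite{GK},
and B.~Vallette to properads \cite{Va}, whose operations have several inputs
and several outputs and are composed along connected graphs.

The main theorem of \cite{Va} concerns a connected weight graded dg properad
$\Po$ and its Koszul dual $\Pa$. It says that four conditions are
equivalent: the inclusion of $\Pa$ in the bar construction $\B\Po$ is a
quasi-isomorphism; the Koszul complex $\Pa\boxtimes\Po$ is acyclic; so is
$\Po\boxtimes\Pa$; and the cobar construction $\Omega\Pa$ is a resolution of
$\Po$. This criterion is used both to prove that a properad is Koszul and to
prove that it is not (\emph{cf.} \cite{Ne}).

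The proof in \cite[\S4.3, \S5, \S7]{Va} extends methods of H.~Cartan
\cite{Ca} and B.~Fresse \cite{Fr}. The augmented bar and cobar constructions
are shown to be acyclic by spectral sequences and explicit homotopies. Three
comparison lemmas, for modules, comodules and quasi-free properads, are then
proved by further spectral sequences, and the criterion is reached through
the bar-cobar resolution. For algebras and operads, J.-L.~Loday and
B.~Vallette \cite[Chapters 2 and 6]{LV} shorten this route by means of
twisting morphisms. They keep one comparison lemma, again proved with
spectral sequences. Twisting morphisms of properads are due to S.~Merkulov
and B.~Vallette \cite{MV}, and R.~Stoll \cite{St} studies their Koszul
complexes along the lines of \cite{LV}.

As in \cite{LV}, we place the Koszul complex between the augmented cobar and
bar constructions:
\[
\Pa\boxtimes\Omega\Pa\longrightarrow\Pa\boxtimes\Po
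\longrightarrow\B\Po\boxtimes\Po .
\]
The rest of the proof consists of two observations.
\begin{itemize}
\item Filter the two outer complexes by the number of vertices. Each graph
then contributes a tensor product with one factor per vertex, and the factor
at a sink, respectively at a source, is the cone of an identity map. Every
graph has a sink and a source, so both complexes are acyclic.
\item In the lowest weight where one of the conditions might fail, the cones
of the two arrows reduce to the cones of $\Omega\Pa\to\Po$ and
$\Pa\to\B\Po$. So in this weight both have the homology of the Koszul
complex, up to a shift.
\end{itemize}
The only homological tools are the long exact sequence and the theorems of
K\"unneth and Maschke. From \cite{Va} we take only the constructions needed
to state the criterion. Complexes may be unbounded, and operations may have
no inputs or no outputs. We also find that the four conditions first fail in
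the same weight, with the same homology there. The bar-cobar resolution
becomes a corollary.

Both observations have antecedents. The filtration by the number of vertices
is the one of \cite[\S4.3]{Va}, and the cancellation over sets of sources is
a chain-level form of the inversion lemma of P.~Cartier, D.~Foata and
G.~Viennot \cite{CF,Vi}. Looking at the lowest weight is a standard device
for graded algebras (\emph{cf.} \cite{PP}). Our point is that these two
arguments can replace the homotopies and all the comparison lemmas.

\section*{Conventions}

The ground field $k$ has characteristic $0$. Complexes are
$\mathbb Z$-graded, with a differential $\delta$ of degree $-1$, and satisfy
no finiteness or boundedness condition. We apply the Koszul sign rule to
elements and to maps. The suspension $sX$ has differential
$\delta(sx)=-s\delta x$.

The cone of a chain map $u\colon X\to Y$ is $\cone(u)=Y\oplus sX$, with
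differential $y+sx\mapsto\delta y+u(x)-s\delta x$. It is acyclic exactly
when $u$ is a quasi-isomorphism, and there is an exact sequence
\begin{equation}\label{ses}
0\to Y\to\cone(u)\to sX\to0 .
\end{equation}

\section{Graphs and composition products}

We fix notation for the objects of \cite[\S\S1--3]{Va} and state the two
homological facts that we need.

\subsection{Decorated graphs}

An \emph{$\Sy$-bimodule} $M$ is a family of complexes $M(m,n)$, $m,n\ge0$,
with commuting left $\Sy_m$- and right $\Sy_n$-actions. All $\Sy$-bimodules
are weight graded, $M=\bigoplus_{\rho\ge0}M^{(\rho)}$, and all maps are
equivariant and preserve the weight. Let $I$ be $k$, placed in biarity
$(1,1)$, degree $0$ and weight $0$. We call $M$ \emph{connected} if
$M^{(0)}=I$, and we then write $M=I\oplus\bar M$.

\begin{dei}[Graphs, sources and sinks]
A \emph{graph} is a finite connected directed graph with at least one
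vertex, no directed cycle, and numbered input and output legs. Multiple
edges are allowed. Edges run downwards, and legs do not count as edges. A
\emph{source} is a vertex at which no edge ends. A \emph{sink} is a vertex
at which no edge starts.
\end{dei}

Every graph has a source and a sink, namely the ends of a longest directed
path. The group $\Aut G$ of automorphisms of $G$ fixing the legs is finite.

Write $M(v)$ for the value of $M$ on the outputs and inputs of a vertex $v$.
If an $\Sy$-bimodule $M_v$ is assigned to each vertex, invariantly under
$\Aut G$, the complex of \emph{decorations} of $G$ is
\begin{equation}\label{dec}
\Big(\bigotimes_{v}M_v(v)\Big)_{\Aut G}.
\end{equation}
When a graph carries levels or marks, isomorphisms must respect them. Sums
over graphs are taken over isomorphism classes. We write $\F(V)$ for the
direct sum of $I$ and of the decorations of all graphs by $V$.

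\subsection{Properads and coproperads}

In an \emph{$r$-level graph} the vertices lie on levels $1,\dots,r$, counted
from the bottom. Each edge goes down one level, the input legs enter level
$r$, and the output legs leave level $1$. The product
$M_1\boxtimes\dots\boxtimes M_r$ is the sum of the decorations of these
graphs, with $M_i$ on level $i$. The product $\boxtimes$, written
$\boxtimes_c$ in \cite{Va}, is monoidal with unit $I$.

If the factors are connected, each vertex is either \emph{trivial}, that is,
decorated by $I$, or of positive weight. Erasing the trivial vertices
identifies the positive weight part of $M\boxtimes N$ with a sum over graphs
having lower vertices decorated by $\bar M$ and upper vertices decorated by
$\bar N$, in which every edge goes from an upper vertex to a lower one.

\begin{dei}[Properads and coproperads]
A \emph{properad} $(\Po,\mu)$ is a monoid for $\boxtimes$, and a
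\emph{coproperad} $(\Co,\Delta)$ is a comonoid. In this paper they are
always differential graded, weight graded and connected.
\end{dei}

The counit axiom gives $\Delta(1)=1\boxtimes1$ and, for $c\in\bar\Co$,
\begin{equation}\label{counit}
\Delta(c)=c\boxtimes1+1\boxtimes c+
(\text{terms with non-trivial vertices on both levels}).
\end{equation}
Here $c\boxtimes 1$ and $1\boxtimes c$ stand for $c$ alone on the lower,
respectively upper, level.

\subsection{Two homological facts}

Let $(M\boxtimes N)^{(j,l)}$ be the summand whose lower level has total
weight $j$ and whose upper level has total weight $l$.

\begin{lem}\label{kunneth}
\begin{enumerate}
\item[(a)] If one of the $M_v$ is acyclic, then so is the complex
\eqref{dec}.
\item[(b)] There is a natural isomorphism
$H(M\boxtimes N)\cong HM\boxtimes HN$. If $u$ and $u'$ are
quasi-isomorphisms in weights $\le j$ and $\le l$ respectively, then
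$(u\boxtimes u')^{(j,l)}$ is a quasi-isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
Homology commutes with direct sums, with tensor products over a field, and
with coinvariants of finite groups in characteristic $0$. Moreover
$(M\boxtimes N)^{(j,l)}$ involves only the weights $\le j$ of $M$ and
$\le l$ of $N$.
\end{proof}

\begin{lem}\label{filt}
Let $0=F_{-1}\subset F_0\subset\dots\subset F_r=X$ be subcomplexes, and put
$\gr_j=F_j/F_{j-1}$. If $\gr_j$ is acyclic for all $j\ne i$, then
$HX\cong H(\gr_i)$. In particular, $X$ is acyclic if all the $\gr_j$ are.
\end{lem}

\begin{proof}
The complexes $F_{i-1}$ and $X/F_i$ are finite iterated extensions of
acyclic complexes, so they are acyclic. Hence both arrows
$X\leftarrow F_i\to\gr_i$ are quasi-isomorphisms.
\end{proof}

\section{Bar and cobar constructions}

We first construct all the complexes of the proof by a single formula. We
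then show that the augmented bar and cobar constructions are acyclic.

\subsection{Twisted composition products}

Let $\alpha\colon\Co\to\Po$ be a map of degree $-1$ from a coproperad to a
properad; it vanishes on $I$. Define $\alpha\star\alpha\colon\Co\to\Po$ as
follows. Keep the terms of $\Delta$ with exactly one non-trivial vertex on
each level, apply $\alpha$ to the upper one, then to the lower one, and
compose with $\mu$.

\begin{dei}[Twisting morphism \cite{MV}]
The map $\alpha$ is a \emph{twisting morphism} if
$\delta\alpha+\alpha\delta+\alpha\star\alpha=0$.
\end{dei}

Let $a\colon\Co\to\Po$ be any homogeneous map vanishing on $I$. On level
graphs whose level $i$ is decorated by $\Co$, define an operator $a_{[i]}$.
If level $i$ has exactly one non-trivial vertex, $a_{[i]}$ applies $a$ to
that vertex. Otherwise it is zero. Let $d_a$ be the composite
\[
\Co\boxtimes\Po\xrightarrow{\Delta\boxtimes\id}
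\Co\boxtimes\Co\boxtimes\Po\xrightarrow{a_{[2]}}
\Co\boxtimes\Po\boxtimes\Po\xrightarrow{\id\boxtimes\mu}\Co\boxtimes\Po .
\]
Thus $d_a$ splits one vertex off the top of a lower vertex, applies $a$ to
it, and composes the result with the upper vertices that feed into it.
Reversing the levels gives an operator
$d'_a=(\mu\boxtimes\id)\,a_{[2]}\,(\id\boxtimes\Delta)$ on
$\Po\boxtimes\Co$. Both are linear in $a$.

\begin{lem}\label{square}
If $\alpha$ is a twisting morphism, then
\[
\Co\boxtimes_\alpha\Po:=(\Co\boxtimes\Po,\ \delta+d_\alpha)
\quad\text{and}\quad
\Po\boxtimes_\alpha\Co:=(\Po\boxtimes\Co,\ \delta-d'_\alpha)
\]
are complexes.
\end{lem}

\begin{proof}
Since $\Delta$ and $\mu$ are chain maps,
$\delta d_\alpha+d_\alpha\delta=d_{\delta\alpha+\alpha\delta}$. It remains
to see that $d_\alpha^2=d_{\alpha\star\alpha}$. The maps $\Delta$ and $\mu$
commute with operators acting on other levels, so associativity and
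coassociativity give
\[
d_\alpha^2=(\id\boxtimes\mu)\,T\,(\Delta\boxtimes\id),\qquad
T=(\id\boxtimes\mu\boxtimes\id)\,\alpha_{[2]}\,\alpha_{[3]}\,
(\id\boxtimes\Delta\boxtimes\id).
\]
Apply $T$ to a $3$-level graph with $r$ non-trivial vertices on the middle
level. By \eqref{counit} the result is zero unless $r$ is $1$ or $2$. If
$r=1$, then $T$ applies $\alpha\star\alpha$ to this vertex. If $r=2$, only
two terms survive: one vertex goes up and the other goes down, in either
order. Then $T$ acts on the two decorations by
\[
(\alpha\otimes\id)(\id\otimes\alpha)+(\id\otimes\alpha)(\alpha\otimes\id),
\]
which is zero because $\alpha$ is odd. Hence $T=(\alpha\star\alpha)_{[2]}$.

For $d'_\alpha$ the computation is the same, except that $\alpha$ reaches
the lower vertex first. So $(d'_\alpha)^2=-d'_{\alpha\star\alpha}$, and
$(\delta-d'_\alpha)^2=-d'_{\delta\alpha+\alpha\delta+\alpha\star\alpha}=0$.
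\end{proof}

These twisted products equal $I$ in weight $0$. As usual, we call them
\emph{acyclic} when their homology vanishes in every positive weight.

\subsection{Definitions of the bar and cobar constructions}

We recall the two constructions that occur in the statement of the
criterion, with the signs of \cite[\S4]{Va}.

\begin{dei}[Bar construction]
The \emph{bar construction} of $\Po$ is the coproperad
$\B\Po=\F(s\bar\Po)$. The coproduct of a graph is the sum over all sets $U$
of vertices that receive no edge from their complement. The connected
components of $U$ form the upper level, and those of the complement form the
lower level.

The differential is $d_1+d_2$, where $d_1$ comes from $\Po$. The map $d_2$
is a sum over the pairs of vertices joined by an edge and by no directed
path through a third vertex. It merges the pair by
$sq\otimes sp\mapsto(-1)^{|q|}s\mu(q,p)$, where $p$ is the upper decoration.
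\end{dei}

Let $\pi\colon\B\Po\to\Po$ send a one-vertex graph $sp$ to $p$ and vanish on
the other summands. It is a twisting morphism. Indeed,
$\delta\pi+\pi d_1=0$, while $\pi d_2$ and $\pi\star\pi$ are supported on
two-vertex graphs, where they equal $(-1)^{|q|}\mu(q,p)$ and
$(-1)^{|q|+1}\mu(q,p)$.

\begin{dei}[Cobar construction]
The \emph{cobar construction} of $\Co$ is the free properad
$\Omega\Co=\F(s^{-1}\bar\Co)$, whose product grafts graphs together. Let
$\iota\colon\Co\to\Omega\Co$ vanish on $I$ and send $c\in\bar\Co$ to
$s^{-1}c$. The differential is the derivation $d_1+d_2$ determined by
$d_1\iota=-\iota\delta$ and $d_2\iota=-\iota\star\iota$.
\end{dei}

Here $d_2$ splits a vertex in two, and $\iota$ is a twisting morphism by
definition.

\subsection{Acyclicity of the augmented constructions}

\begin{pro}\label{acyclic}
For every properad $\Po$ and every coproperad $\Co$, the complexes
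\[
\B\Po\boxtimes_\pi\Po,\qquad \Co\boxtimes_\iota\Omega\Co,\qquad
\Po\boxtimes_\pi\B\Po,\qquad \Omega\Co\boxtimes_\iota\Co
\]
are acyclic.
\end{pro}

\begin{proof}
\emph{The bar construction.} In a term of $\B\Po\boxtimes\Po$ of positive
weight, erase the trivial vertices, mark the upper vertices, and replace
each lower vertex by the graph that decorates it. We obtain a graph $G$ with
a set $S$ of marked sources. Marked vertices are decorated by $\bar\Po$ and
the others by $s\bar\Po$. Every set $S$ of sources occurs, and $(G,S)$
determines the lower vertices: they are the components of $G\setminus S$.
Summing over $S$, we identify the positive weight part of
$\B\Po\boxtimes\Po$ with
\begin{equation}\label{cube}
\bigoplus_G\Big(\bigotimes_{v\text{ a source}}(\bar\Po\oplus s\bar\Po)(v)
\ \otimes\bigotimes_{v\text{ not a source}}s\bar\Po(v)\Big)_{\Aut G}.
\end{equation}

Consider the effect of the differential on the number of vertices of $G$.
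The differential of $\Po$ preserves it and $d_2$ lowers it. The map $d_\pi$
is a sum over the sources $v$ of $G\setminus S$. It applies $sp\mapsto p$ at
$v$, merges $v$ with the marked vertices that feed into it, and marks the
result. This lowers the number of vertices, unless $v$ is a source of $G$
itself.

The number of vertices therefore defines a filtration by subcomplexes. Its
associated graded complex is \eqref{cube} with the tensor product
differential, where the factor $\bar\Po\oplus s\bar\Po$ at each source is
$\cone(\id_{\bar\Po})$. Every graph has a source, so this complex is acyclic
by Lemma~\ref{kunneth}(a). In weight $\rho$ there are at most $\rho$
vertices, so the filtration is finite and Lemma~\ref{filt} applies.

\emph{The cobar construction.} In $\Co\boxtimes\Omega\Co$, mark the lower
vertices and expand the upper ones. We obtain a graph $G$ with an arbitrary
set of marked sinks. Marked vertices are decorated by $\bar\Co$ and the
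others by $s^{-1}\bar\Co$. The differential of $\Co$ preserves the number of
vertices and $d_2$ raises it. By \eqref{counit}, the terms of $d_\iota$ at a
marked vertex $c$ also raise it, except for the term coming from
$1\boxtimes c$. This one replaces $c$ by $s^{-1}c$ and removes the mark.

The graphs with at least a given number of vertices thus span a subcomplex.
In the associated graded complex, the factor at each sink is
$s^{-1}\bar\Co\oplus\bar\Co=\cone(\id_{s^{-1}\bar\Co})$. Every graph has a
sink, and we conclude as before.

For the last two complexes, exchange sources and sinks. The cones become
cones of $-\id$, which are also acyclic.
\end{proof}

\begin{rem}
No vertex has to be chosen, and this matters for graphs other than trees.
The homotopy on $\Po\boxtimes\B\Po$ in the arXiv text of \cite[\S4.3]{Va}
acts at the vertex carrying output $1$, which need not be a sink. On a
two-vertex graph whose upper vertex carries that output, it vanishes for
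both markings, and so does not contract the corresponding summand.
\end{rem}

\section{Comparison in one weight}

Throughout this section, $g\colon\Co\to\B\Po$ is a morphism of coproperads.
Then $\alpha=\pi g$ is a twisting morphism. Let $f\colon\Omega\Co\to\Po$ be
the morphism of graded properads with $f\iota=\alpha$. It is a chain map,
since on generators
\[
f(d_1+d_2)\iota=-\alpha\delta-\alpha\star\alpha=\delta\alpha=\delta f\iota .
\]
The morphisms $f$ and $g$ are the identity in weight $0$ and satisfy
$f\iota=\alpha=\pi g$. By the formula defining $d_a$, they induce chain maps
\begin{equation}\label{three}
\Co\boxtimes_\iota\Omega\Co\xrightarrow{\ \id\boxtimes f\ }
\Co\boxtimes_\alpha\Po\xrightarrow{\ g\boxtimes\id\ }
\B\Po\boxtimes_\pi\Po ,
\end{equation}
and likewise with the two levels exchanged.

\begin{pro}\label{step}
Let $\rho\ge1$, and let $K$ be either $\Co\boxtimes_\alpha\Po$ or
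$\Po\boxtimes_\alpha\Co$.
\begin{enumerate}
\item[(a)] If $f$ is a quasi-isomorphism in weights $<\rho$, then
$H_*(K^{(\rho)})\cong H_*(\cone f^{(\rho)})$.
\item[(b)] If $g$ is a quasi-isomorphism in weights $<\rho$, then
$H_*(K^{(\rho)})\cong H_{*+1}(\cone g^{(\rho)})$.
\end{enumerate}
\end{pro}

\begin{proof}
Take $K=\Co\boxtimes_\alpha\Po$; for the other case, exchange the two
levels. Let $\varphi$ and $\psi$ be the weight $\rho$ parts of the two maps
\eqref{three}. By Proposition~\ref{acyclic}, the domain of $\varphi$ and the
target of $\psi$ are acyclic. So \eqref{ses} gives
\[
H_*(\cone\varphi)\cong H_*(K^{(\rho)})\cong H_{*+1}(\cone\psi).
\]

In each of the three complexes, let $F_j$, for $0\le j\le\rho$, be the part
where the coproperad level has weight at most $j$. This weight is preserved
by $\delta$, $\varphi$ and $\psi$, and strictly lowered by the twisting
terms $d_\iota$, $d_\alpha$, $d_\pi$. Hence $\cone\varphi$ and $\cone\psi$
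have finite filtrations, whose graded pieces are the cones of the maps
\[
\gr_j\varphi=(\id\boxtimes f)^{(j,\rho-j)},\qquad
\gr_j\psi=(g\boxtimes\id)^{(j,\rho-j)}
\]
between \emph{untwisted} products.

In case (a), Lemma~\ref{kunneth}(b) shows that $\gr_j\varphi$ is a
quasi-isomorphism for $j>0$, and $\gr_0\varphi=f^{(\rho)}$. In case (b), it
shows that $\gr_j\psi$ is a quasi-isomorphism for $j<\rho$, and
$\gr_\rho\psi=g^{(\rho)}$. Lemma~\ref{filt} concludes in both cases.
\end{proof}

\begin{thm}\label{general}
For every $\rho\ge0$, the following conditions are equivalent.
\begin{enumerate}
\item[$(1)$] The map $g$ is a quasi-isomorphism in weights $\le\rho$.
\item[$(2)$] The complex $\Co\boxtimes_\alpha\Po$ has no homology in weights
$1,\dots,\rho$.
\item[$(2')$] The complex $\Po\boxtimes_\alpha\Co$ has no homology in
weights $1,\dots,\rho$.
\item[$(3)$] The map $f$ is a quasi-isomorphism in weights $\le\rho$.
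\end{enumerate}
When they hold, there are isomorphisms of $\Sy$-bimodules in weight $\rho+1$
\begin{equation}\label{first}
H_{*+1}(\cone g)\cong H_*(\Co\boxtimes_\alpha\Po)\cong
H_*(\Po\boxtimes_\alpha\Co)\cong H_*(\cone f).
\end{equation}
\end{thm}

\begin{proof}
For $\rho=0$ all four conditions hold. If they all fail for $\rho$, they all
fail for $\rho+1$. If they all hold for $\rho$, Proposition~\ref{step} gives
\eqref{first} in weight $\rho+1$, so they hold or fail together for
$\rho+1$.
\end{proof}

Taking $g=\id$, we recover a result of \cite[\S5.1]{Va}, which is not needed
below.

\begin{cor}[Bar-cobar resolution]
For every connected weight graded dg properad $\Po$, the morphism
$\Omega\B\Po\to\Po$ is a quasi-isomorphism.
\end{cor}

\section{Koszul duality}

It remains to apply Theorem~\ref{general} to the Koszul dual.

\subsection{The Koszul dual}

Call \emph{excess} of a decorated graph in $\B\Po$ its weight minus its
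number of vertices. The excess is non-negative. It is preserved by $d_1$ and
$\Delta$, and $d_2$ raises it by one. The part of excess $0$ is
$\F(s\Po^{(1)})$.

\begin{dei}[Koszul dual {\cite[\S7.1]{Va}}]
The \emph{Koszul dual} $\Pa\subset\B\Po$ is the kernel of $d_2$ on the part
of excess $0$.
\end{dei}

This is a sub-coproperad. It is stable under $d_1$, which anticommutes with
$d_2$. There are no $d_2$-boundaries in excess $0$, so
Lemma~\ref{kunneth}(b), applied to $(\B\Po,d_2)$, identifies
$\Pa\boxtimes\Pa$ with the $d_2$-cycles of excess $0$ in
$\B\Po\boxtimes\B\Po$. These contain $\Delta(\Pa)$, since $\Delta$ commutes
with $d_2$.

Let $\kappa$ be the restriction of $\pi$ to $\Pa$. It desuspends the weight
$1$ part $s\Po^{(1)}$ and vanishes in the other weights. The \emph{Koszul
complexes} of \cite[\S7.3]{Va} are $\Pa\boxtimes_\kappa\Po$ and
$\Po\boxtimes_\kappa\Pa$. The sign of their twisting term is immaterial,
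since multiplication by $(-1)^j$, where $j$ is the weight of the
$\Pa$-level, reverses it. The morphism $\Omega\Pa\to\Po$ of
\cite[\S7.2]{Va} is the one sending each generator $s^{-1}c$ to $\kappa(c)$.

\subsection{The criterion}

\begin{thm}[Koszul criterion {\cite[\S7.3]{Va}}]
For a connected weight graded dg properad $\Po$ over a field of
characteristic $0$, the following conditions are equivalent.
\begin{enumerate}
\item[$(1)$] $\Po$ is Koszul, that is, $\Pa\hookrightarrow\B\Po$ is a
quasi-isomorphism.
\item[$(2)$] $\Pa\boxtimes_\kappa\Po$ is acyclic.
\item[$(2')$] $\Po\boxtimes_\kappa\Pa$ is acyclic.
\item[$(3)$] $\Omega\Pa\to\Po$ is a quasi-isomorphism.
\end{enumerate}
If they fail, they first fail in the same weight, and the isomorphisms
\eqref{first} hold in that weight.
\end{thm}

\begin{proof}
Let $g$ be the inclusion $\Pa\hookrightarrow\B\Po$. Then $\alpha=\kappa$,
and $f$ is the morphism in $(3)$. Apply Theorem~\ref{general} for every
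$\rho$.
\end{proof}

\begin{rem}
The version for props with connected quadratic relations \cite[\S7.4]{Va}
concerns the images of $\Pa\boxtimes_\kappa\Po\to I$ and $\Omega\Pa\to\Po$
under the functor $\mathcal S(M)=\bigoplus_{r\ge1}(M^{\otimes r})_{\Sy_r}$,
where $\otimes$ is concatenation. This functor commutes with homology, as in
Lemma~\ref{kunneth}, and contains the identity functor as a direct summand.
It therefore preserves and reflects quasi-isomorphisms, and that version
follows.
\end{rem}

\end{document}
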